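# A One-Pass Budget-Feasible Mechanism for Submodular Welfare Maximization in Procurement Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

A buyer of data or crowd work typically has a fixed budget, a submodular valuation $v$, and no knowledge of the sellers' costs $c$. Cui, Huang, Sun and Xue (ICML 2026) proved that a deterministic, truthful, budget-feasible auction can guarantee such a buyer's market a welfare of $0.0328\,v(O)-c(O)-\epsilon/4$, where $O$ is an optimal solution. We give a short, self-contained proof of this theorem by means of a simpler mechanism. It makes at most one offer to each seller and buys from the sellers who accepted last. The analysis consists of two short lemmas. It keeps all the economic properties, raises the ratio to $1/22$, removes the additive error, and reduces the running time to $\mathcal O(n)$. For monotone valuations the ratio rises from $0.0877$ to $1/9$. As a by-product, the same mechanism achieves a deterministic ratio of $1/(14+2\sqrt5)$ for valuation maximization.

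## 1 Introduction

In crowdsourcing, data acquisition and influence marketing, a buyer with limited funds purchases from sellers who may overstate their costs. Singer (2010) formalized this problem by asking for truthful mechanisms whose total payment never exceeds a budget $B$. Most of the work that followed addresses **valuation maximization**, in which the quality of the purchased set $S$ is $v(S)$.

Deng et al. (2025) studied **welfare maximization**, with objective $v(S)-c(S)$, in the absence of a budget. This objective can be negative, and the buyer cannot observe it. Even with public costs it admits no constant-factor approximation in polynomial time (see Nikolakaki et al., 2021). The accepted benchmark is therefore $\gamma\, v(O)-c(O)$, where $\gamma$ is called the approximation ratio.

Cui et al. (2026) were the first to meet this benchmark for submodular valuations under a budget. Their deterministic mechanism BFM-SWM is budget-feasible, obviously strategyproof and individually rational, and it leaves the buyer a non-negative surplus. It runs in time $\mathcal O(n\log(OPT/\epsilon))$, where $OPT$ is the optimal welfare. Their main theorem (Theorem 4.8 there) states that its output satisfies
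$$v(S)-c(S)\ \ge\ 0.0328\,v(O)-c(O)-\epsilon/4$$
for every non-negative submodular $v$. For monotone $v$, their Theorem 4.10 gives $0.0877\,v(O)-c(O)-\epsilon/3$. We know of no other proof that these guarantees are attainable.

### 1.1 Our Contributions

- We obtain all of the above guarantees from a one-pass mechanism with a much shorter analysis. Its welfare is at least $v(O)/22-c(O)$ for general submodular valuations (Theorem 4.4) and at least $v(O)/9-c(O)$ for monotone ones (Theorem 4.5). It has the same economic properties and runs in $\mathcal O(n)$ time (Theorem 4.1). Since $1/22>0.045$ and $1/9>0.111$, both bounds imply the earlier ones for every $\epsilon>0$.

- As a by-product, setting one parameter to zero gives a deterministic ratio of $1/(14+2\sqrt5)$ for valuation maximization in $\mathcal O(n)$ time (Theorem 5.1). This implies the remaining guarantee of Cui et al. (2026), namely a ratio of $1/(12+4\sqrt3)$ in $\mathcal O(n\log n)$ time.

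The complete proof of the main theorem is in Section 4.2 and uses no outside result. Its brevity comes from changing the mechanism. For readers who want the stated bounds for BFM-SWM itself, Appendix A derives them from one of our inequalities. Nothing in the body depends on that appendix.

### 1.2 Challenges and Techniques

The right price for a unit of value depends on the scale of the optimum, which the buyer does not know. BFM-SWM searches for this scale in rounds, using a threshold that starts at $\epsilon$ and grows geometrically. Most of the complexity comes from these rounds. A seller can be visited many times, so she needs an owner index to keep the candidate sequences disjoint. A seller who ends a round must be shielded from later price cuts. The analysis then partitions $O$ by round and by reason of exclusion, sums a geometric series, and treats runs with one round separately.

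We let the value accepted so far serve as the threshold, and we enforce the budget only at the end. Let $G$ be the total value accepted during a single pass. Two observations then suffice.

1. A seller who declines has marginal value at most $\beta+G/B$ times her cost, where $\beta$ is a constant. This bounds $v(O)$ in terms of $G$ and $c(O)$.
2. Any group of sellers whose accepted prices add up to more than $B$ contributes at least as much value as everything accepted before the group. Hence the last sellers to accept carry a constant fraction of $G$.

The ingredients have precedents, which we credit in Section 2. Our contribution is to show that, suitably combined, they handle private costs and the welfare objective with no rounds at all.

## 2 Related Work

**Regularized Submodular Maximization.** With public costs, guarantees of the form $\gamma\,v(O)-c(O)$ were obtained by Harshaw et al. (2019) and Nikolakaki et al. (2021), among others. The latter compare marginal values with a multiple of the cost. Deng et al. (2025) convert such algorithms into truthful mechanisms without a budget. The term $\beta$ in our price, which keeps payments below a fixed fraction of value, is taken from Cui et al. (2026). For additive valuations, Eden et al. (2026) give a budget-feasible mechanism with the purely multiplicative welfare ratio $1/(2+\sqrt2)$.

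**Budget-Feasible Mechanisms for Valuation Maximization.** Balkanski et al. (2022) brought the clock auctions of Milgrom and Segal (2020) to this problem. The closest mechanism to ours is TripleEagle (Han et al., 2023). It achieves linear complexity with prices that fall as the accepted value grows, and it buys a suffix of the accepted sellers. Its objective is valuation, and its non-monotone version is randomized. For monotone valuations, and for randomized mechanisms, much better valuation ratios than that of Section 5 are known; see Anagnostides et al. (2026) and the references there.

**Linear-Time Submodular Maximization.** The idea of using the current value as a threshold and keeping the last elements added appears in Kuhnle (2021), and Li et al. (2022) use such a threshold for knapsack constraints. Growing two disjoint sets to cope with non-monotonicity goes back to Amanatidis et al. (2022) and Han et al. (2020). The closest algorithm to ours is LA of Pham et al. (2023), which combines both ideas for valuation maximization with public costs. We turn its threshold into a price, add $\beta$, and let the two sets share one threshold. We also replace its globally best singleton with a seller who has already accepted an offer.

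## 3 Preliminaries

There is a set $\mathcal N$ of $n$ sellers and a budget $B>0$. Seller $u$ has a private cost $c(u)\ge 0$. The buyer has oracle access to a valuation $v:2^{\mathcal N}\to\mathbb R_{\ge0}$ with $v(\emptyset)=0$. We write $v(u\mid Y)=v(Y\cup\{u\})-v(Y)$. The valuation is submodular, meaning that $v(u\mid Y)\le v(u\mid Y')$ whenever $Y'\subseteq Y$ and $u\notin Y$. It need not be monotone. Functions on sellers, such as costs and prices, extend to sets by summation, and $[\ell]=\{1,\dots,\ell\}$.

A mechanism selects winners $S$ and pays each $u\in S$ a price $p(u)$. It is *budget-feasible* if $p(S)\le B$. It is *individually rational* if truthful sellers never have negative utility. The buyer's *surplus* is $v(S)-p(S)$. A truthful seller accepts a price exactly when it is at least her cost. The mechanism is *obviously strategyproof* (Li, 2017) if, at each of a seller's decisions, the worst outcome of truthful play is at least as good for her as the best outcome of deviating. This property implies truthfulness.

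Throughout, $O$ is any set with $c(O)\le B$, for instance an optimal solution. We use two standard inequalities. Adding the elements of $O\setminus Y$ to $Y$ one at a time gives
$$v(O\cup Y)\le v(Y)+\sum_{u\in O\setminus Y}v(u\mid Y).\tag{1}$$
If $Y_1$ and $Y_2$ are disjoint, then $O\cup Y_1$ and $O\cup Y_2$ intersect in $O$. Submodularity and $v\ge0$ therefore give
$$v(O)\le v(O\cup Y_1)+v(O\cup Y_2).\tag{2}$$

## 4 A Budget-Feasible Mechanism for Welfare Maximization

### 4.1 Mechanism Design

Algorithm 1 is a descending clock auction in which each clock is lowered at most once. As in any clock auction, accepting a price does not guarantee a sale. We call $g(u)$ the *gain* of seller $u$.

---

**Algorithm 1: OnePass**

**Input:** budget $B$, parameter $\beta>1$, number of sets $\ell\in\{1,2\}$.

1. Set $X_i\gets\emptyset$ for each $i\in[\ell]$, and set $G\gets0$.
2. For each seller $u$, in any fixed order:
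   - Choose $j\in[\ell]$ maximizing $v(u\mid X_j)$. Record $g(u)\gets v(u\mid X_j)$ and $G_u\gets G$.
   - If $g(u)>0$, offer the price $p(u)=\min\left\{B,\ \dfrac{g(u)}{\beta+G_u/B}\right\}$.
   - If $u$ accepts, add $u$ to $X_j$ and set $G\gets G+g(u)$.
3. List the sellers who accepted, in order. Let $T$ be the longest suffix of this list such that each $T_i=T\cap X_i$ satisfies $p(T_i)\le B$.
4. The *candidates* are $T_1,\dots,T_\ell$ and, unless $T$ is the whole list, the singleton $\{w\}$, where $w$ is the seller just before $T$.

**Output:** a candidate $S^*$ with the largest gain $g(S^*)$, and the price $p(u)$ for each $u\in S^*$.

---

### 4.2 Theoretical Analysis

From now on $X_i$ and $G$ denote final values, and $X=\bigcup_i X_i$. The sets $X_i$ are disjoint, $G=g(X)$, and the running totals $G_u$ are non-decreasing along the pass and at most $G$. The price rule gives
$$g(u)\ge\beta\,p(u)\quad\text{and}\quad g(u)\ge G_u\,p(u)/B\qquad\text{for all }u\in X.\tag{3}$$
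Adding the elements of a set in order of acceptance and using submodularity gives
$$v(A)\ge g(A)\quad\text{for all }A\subseteq X_i,\qquad\text{with equality for }A=X_i.\tag{4}$$

We begin with the economic properties.

**Theorem 4.1.** *OnePass is budget-feasible, obviously strategyproof and individually rational. It runs in $\mathcal O(n)$ time with at most $\ell n$ value queries, and its surplus satisfies*
$$v(S^*)-p(S^*)\ \ge\ (1-1/\beta)\,g(S^*)\ \ge\ 0.\tag{5}$$

*Proof.* Every candidate has total price at most $B$. Each seller makes at most one decision: declining gives her utility $0$, and accepting gives her either $0$ or $p(u)-c(u)$. So truthful play is obviously dominant and never yields negative utility. Step 2 uses $\ell$ queries per seller, and Step 3 is one backward scan. Finally, $S^*$ lies within a single $X_i$, so $v(S^*)\ge g(S^*)$ by (4), while $p(S^*)\le g(S^*)/\beta$ by (3). ∎

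The next two lemmas compare $G$ first with the optimum and then with the output.

**Lemma 4.2.** *For each $i\in[\ell]$, we have $v(O\cup X_i)\le 2G+\beta\,c(O)$.*

*Proof.* Since $X_i$ only grows, $v(u\mid X_i)\le g(u)$ for every $u\notin X_i$. Gains are positive on $X$, so (1) gives
$$v(O\cup X_i)\ \le\ v(X_i)+g(X\setminus X_i)+g(O\setminus X).\tag{6}$$
By (4), the first two terms sum to $G$. A seller $u\in O\setminus X$ either had $g(u)\le0$ or declined a price $p(u)<c(u)\le B$. In both cases $g(u)\le(\beta+G/B)\,c(u)$. Summing and using $c(O)\le B$, we get $g(O\setminus X)\le\beta\,c(O)+G$. ∎

**Lemma 4.3.** *We have $G\le(\ell+3)\,g(S^*)$.*

*Proof.* If $T$ is the whole list, then $G=\sum_i g(T_i)\le\ell\,g(S^*)$. Otherwise, splitting the list at $w$ gives
$$G\ =\ G_w+g(w)+\sum_{i\in[\ell]}g(T_i)\ \le\ G_w+(\ell+1)\,g(S^*).\tag{7}$$
Let $X_j$ be the set containing $w$. By the maximality of $T$, we have $p(w)+p(T_j)>B$. Every $u\in T_j$ has $G_u\ge G_w$, so (3) yields
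$$2\,g(S^*)\ \ge\ g(w)+g(T_j)\ \ge\ G_w\cdot\frac{p(w)+p(T_j)}{B}\ \ge\ G_w .$$
Substituting this into (7) proves the lemma. ∎

The main theorem follows.

**Theorem 4.4.** *With $\ell=2$ and $\beta=11$, for every non-negative submodular valuation, OnePass outputs a set $S^*$ with*
$$v(S^*)-c(S^*)\ \ge\ v(S^*)-p(S^*)\ \ge\ \tfrac1{22}\,v(O)-c(O).$$

*Proof.* The first inequality is individual rationality. For the second, apply (2) with Lemma 4.2, then Lemma 4.3, then (5):
$$v(O)-22\,c(O)\ \le\ 4G\ \le\ 20\,g(S^*)\ \le\ 22\,\bigl(v(S^*)-p(S^*)\bigr).\qquad∎$$

### 4.3 Improved Guarantees for Monotone Valuations

For monotone $v$, the inequality $v(O)\le v(O\cup X_1)$ replaces (2), so one set is enough.

**Theorem 4.5.** *With $\ell=1$ and $\beta=9$, for every monotone submodular valuation, OnePass outputs a set $S^*$ with*
$$v(S^*)-c(S^*)\ \ge\ v(S^*)-p(S^*)\ \ge\ \tfrac19\,v(O)-c(O).$$

*Proof.* The first inequality is again individual rationality. Monotonicity, Lemmas 4.2 and 4.3, and (5) give
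$$v(O)-9\,c(O)\ \le\ 2G\ \le\ 8\,g(S^*)\ \le\ 9\,\bigl(v(S^*)-p(S^*)\bigr).\qquad∎$$

## 5 Variant for Valuation Maximization

Run OnePass with $\beta=0$, reading the price as $B$ when $G_u=0$. The surplus bound (5) is lost. The rest of Theorem 4.1, the relations (3) and (4), and both lemmas hold with the same proofs. We only need to sharpen the estimate of $G_w$.

**Theorem 5.1.** *With $\ell=2$ and $\beta=0$, for every non-negative submodular valuation, OnePass outputs a set $S^*$ with $v(S^*)\ge v(O)/(14+2\sqrt5)$.*

*Proof.* Put $m=g(S^*)$ and $\varphi=(1+\sqrt5)/2$. We claim that $G\le(3+\varphi)\,m$. If $T$ is the whole list, then $G\le2m$. Otherwise, by (7), it suffices to show that $y=G_w$ is at most $\varphi m$, and we may assume $y>0$.

Let $X_j$ contain $w$. Every $u\in T_j$ has $G_u\ge y+g(w)$, so (3) gives
$$1\ <\ \frac{p(w)+p(T_j)}{B}\ \le\ \frac{g(w)}{y}+\frac{g(T_j)}{y+g(w)}.$$
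Clearing denominators yields $y^2<g(w)^2+y\,g(T_j)\le m^2+ym$. Hence $y<\varphi m$, which proves the claim. By (2), Lemma 4.2 and (4),
$$v(O)\le 4G\le(12+4\varphi)\,m\le(14+2\sqrt5)\,v(S^*).\qquad∎$$

Since $\varphi<\sqrt3$, this ratio is slightly better than the ratio $1/(12+4\sqrt3)$ in Theorem 5.4 of Cui et al. (2026).

## 6 Conclusion

One offer per seller suffices for budget-feasible submodular welfare maximization. The resulting proof is short, has no error term, and also covers monotone valuations and valuation maximization. We chose the welfare constants for simplicity and have not compared the mechanisms experimentally. Determining the best achievable ratio remains open.

## Appendix A: The Approximation Bounds for BFM-SWM Itself

Inequality (6) also gives Theorems 4.8 and 4.10 of Cui et al. (2026) for their own mechanism, and it replaces their partition of $O$. The charging and the accounting over rounds below are otherwise theirs, in condensed form.

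**The mechanism.** BFM-SWM has parameters $\alpha,\beta>1$, $\epsilon>0$ and $\ell\in\{1,2\}$. It keeps the sellers who accept the price $B$, together with a slot $u^*$ that holds at most one seller and is initially empty. Round $t\ge1$ has threshold $\rho_t=\epsilon\alpha^{t-1}$ and starts with empty sets $S_{1,t},\dots,S_{\ell,t}$. It visits each remaining seller $u$ who is neither in $u^*$ nor in a set of round $t-1$, as follows.

- If $u$ has joined a set before, $j$ is the index of that set. Otherwise $j$ maximizes $v(u\mid S_{j,t})$.
- Her price drops to $v(u\mid S_{j,t})/(\beta+\rho_t/B)$ if this is lower. If she declines, she leaves.
- If she accepts, she joins $S_{j,t}$, unless that would raise its surplus above $\rho_t$. In that case she replaces the content of $u^*$ and the round is *cut short*.

The auction stops after the first round $M$ at whose end every remaining seller lies in $u^*$ or in a set of round $M-1$ or $M$. Among these sets and $u^*$, it outputs one with the largest surplus $W$. A round that is not cut short is the last, so the auction stops at the latest once $\rho_t$ exceeds all values of $v$.

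**Proposition A.1** (Cui et al., 2026). *For $(\ell,\alpha,\beta)=(2,\,1+2\sqrt6/3,\,4)$, the welfare of BFM-SWM is at least $0.0328\,v(O)-c(O)-\epsilon/4$. For monotone $v$ and $(\ell,\alpha,\beta)=(1,\,1+\sqrt6/2,\,3)$, it is at least $0.0877\,v(O)-c(O)-\epsilon/3$.*

*Proof.* Let $X_i=\bigcup_tS_{i,t}$, $X=\bigcup_iX_i$ and $V_i=\sum_tv(S_{i,t})$. The $X_i$ are disjoint, and $v(X_i)\le V_i$ by subadditivity.

For $u\in O\cup X$, let $g(u)$ be the marginal value used at the last visit that began before she had joined any set. Then $v(u\mid X_i)\le g(u)$ for $u\in O\setminus X_i$. Sellers join sets only with non-negative marginal value, so $g\ge0$ on $X$ and $g(X_i)\le V_i$. In particular, (6) holds. A seller in $O\setminus X$ either ends in $u^*$, in which case $g(u)\le v(u^*)$, or declined at that visit, in which case $g(u)\le(\beta+\rho_M/B)\,c(u)$. Hence (6), with (2) or monotonicity, gives
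$$v(O)\le\ell\Bigl(\sum_iV_i+v(u^*)+\rho_M+\beta\,c(O)\Bigr).\tag{8}$$

Suppose $M\ge2$. Round $M-1$ was cut short, so the final occupant of $u^*$ arrived in round $M-1$ or $M$. Together with one set of that round, she had surplus above $\rho_{M-1}$. Subadditivity gives $\rho_{M-1}\le2W$. Thus, for every $M\ge 1$,
$$\rho_M\le\epsilon+2\alpha W\qquad\text{and}\qquad\sum_{t\le M-2}\rho_t\le\frac{2W}{\alpha-1}.$$

Put $\kappa=\beta/(\beta-1)$. By the price rule, $u^*$ and each $S_{i,t}$ have value at most $\kappa$ times their surplus, where the surplus of $S_{i,t}$ is taken at the end of round $t$. That surplus is at most $\rho_t$. For $t\ge M-1$ it is also at most $W$, since the prices of these sellers do not change afterwards. Therefore $v(u^*)\le\kappa W$ and $V_i\le2\kappa\alpha W/(\alpha-1)$. Substituting into (8),
$$v(O)\le\ell\Bigl(2\alpha+\kappa+\frac{2\ell\kappa\alpha}{\alpha-1}\Bigr)W+\ell\beta\,c(O)+\ell\epsilon .$$

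For the first parameter choice, the coefficient of $W$ is $(52+16\sqrt6)/3<30.4$, so $v(O)\le30.4\,W+8\,c(O)+2\epsilon$. For the second, it is $(13+4\sqrt6)/2<11.4$, so $v(O)\le11.4\,W+3\,c(O)+\epsilon$. Both claims follow because the welfare is at least $W$. ∎
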